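\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\centerline{\Large\bf A short proof of the fixed point theorem}
\vspace{1mm}
\centerline{\Large\bf for weakly systolic complexes}

\vspace{8mm}

\begin{footnotesize}
\noindent{\bf Abstract.}
Chepoi and Osajda proved that a finite group acting on a locally finite weakly
systolic complex stabilizes a simplex. We derive this theorem directly from the
definition of weak systolicity. The main step is to find a strictly dominated
vertex in a finite complex. We do it by a single extremal choice, which replaces
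the analysis of LexBFS orderings. Neither disk diagrams nor the local
characterization of weakly systolic complexes are needed.
\end{footnotesize}

\bigskip

\section{Introduction}
\label{intro}

A finite group of isometries of a complete CAT(0) space fixes the circumcenter of
any of its orbits. Systolic complexes \cite{Ch00,JS} and the more general weakly
systolic complexes of Osajda \cite{Os} are simplicial counterparts of such spaces,
but the circumcenters of a set of vertices need not span a simplex there. For a
finite group acting on a systolic complex, Przytycki \cite{Pr} found an invariant
subcomplex of diameter at most $5$. An invariant simplex was obtained by Chepoi and
Osajda \cite[Theorem C]{CO}, whose result we prove again in Section \ref{fixedpt}:

\medskip\noindent
{\bf Theorem A.} {\it Every action of a finite group by simplicial automorphisms on
a locally finite weakly systolic complex has an invariant simplex.}
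\medskip

The difficulty of Theorem A lies in the following statement
\cite[Lemma 5.1]{CO}, proved in Section \ref{domination}. Here $B_1(v)$ consists of
the vertex $v$ and its neighbors.

\medskip\noindent
{\bf Theorem B.} {\it A finite weakly systolic complex which is not a simplex has
vertices $v,y$ with $B_1(v)\subsetneq B_1(y)$.}
\medskip

For bridged graphs, i.e., $1$--skeleta of systolic complexes, dominated vertices
were found by Anstee and Farber \cite{AF}, and Chepoi \cite{Ch97} showed that
breadth-first search finds them. In the weakly systolic case, Chepoi and Osajda use
lexicographic breadth-first search (LexBFS). They first establish several
characterizations of weakly systolic complexes, one of them by minimal disk
diagrams. Then they prove a fellow traveler property of LexBFS, by an induction that
compares the labels of vertices in extended $5$--wheels. The later treatments known
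to us either adapt this argument \cite[Proposition 6]{BCCGO} or quote its conclusion
\cite[Theorem 2.6]{BCC}. Hensel, Osajda, and Przytycki \cite{HOP} give a concise
passage from dismantlability to an invariant clique, but refer to \cite{CO} for the
dismantlability of weakly systolic complexes.

Our proof of Theorem B does not order the vertices. We keep a set $R$ of candidates
for $v$, together with a simplex $\sigma$ at constant distance from $R$. We project
$\sigma$ one step toward some candidate. If this step brings us closer to all the
candidates, we take it. Otherwise, we keep only the candidates farthest from the new
vertex. Throughout, a neighbor of a candidate in the direction of $\sigma$ is
adjacent or equal to all the discarded neighbors of that candidate. The process ends
at a vertex adjacent to all the remaining candidates, and this vertex dominates them.
Projecting simplices step by step is a familiar device from \cite{JS}; the point here
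is to couple it with the shrinking set $R$.

The deduction of Theorem A from Theorem B follows the scheme of \cite{CO}: a minimal
invariant weakly systolic subcomplex has no strictly dominated vertex. Deleting all
such vertices at once is a standard idea; cf.\ \cite{Po} and
\cite[Theorem 2.4]{HOP}. We verify the definition directly for the smaller complex,
so the local characterization is not needed at this stage either.

Sections \ref{prel}--\ref{fixedpt} contain the whole proof and use no outside
results. Section \ref{final} is a supplement, in which we also shorten the proof of
the LexBFS theorem of \cite{CO}. We do not treat the version of Theorem A for
systolic complexes that are not locally finite \cite[Theorem 7.3]{CO}.

\section{Preliminaries}
\label{prel}

\subsection{Weakly systolic complexes}
All complexes are nonempty, connected, locally finite, and flag. Thus the simplices
are the nonempty sets of pairwise adjacent vertices. We write $v\sim w$ for
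adjacency, $d$ for the distance in the $1$--skeleton, and $B_k(u)$ and $S_k(u)$ for
the sets of vertices at distance at most $k$ and exactly $k$ from $u$. For $k\ge 1$,
the {\it projection} of a simplex $\sigma\subseteq S_k(u)$ toward $u$ is
$$\pi_u(\sigma)=\{x\in S_{k-1}(u):\ x\sim a \text{ for all } a\in\sigma\}.$$
In particular, $\pi_u(v)$ is the set of neighbors of $v$ that are closer to $u$ than
$v$ is. A complex is {\it weakly systolic} if every projection is a nonempty simplex.
This is the definition used in \cite{CO}, namely the property $SD_n(u)$ for all $n$
and all vertices $u$. Since $\pi_u(\sigma)\subseteq\pi_u(v)$ for $v\in\sigma$, it
amounts to the following two conditions:

\medskip\noindent
(P1) {\it $\pi_u(\sigma)\ne\emptyset$ for every simplex $\sigma\subseteq S_k(u)$,
$k\ge 1$;}

\smallskip\noindent
(P2) {\it for $v\ne u$, any two distinct vertices of $\pi_u(v)$ are adjacent.}

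\subsection{Convexity}
A set of vertices is {\it convex} if it contains every shortest path between two of
its vertices. A nonempty convex set in a weakly systolic complex spans a weakly
systolic complex, because distances and projections are the same in both. The next
lemma is known \cite[Theorem 3.1]{CO}; we include a direct proof.

\begin{lemma}[Convexity of balls]
\label{balls}
In a weakly systolic complex, every ball $B_r(u)$ is convex.
\end{lemma}

\begin{proof}
Suppose not. Among the shortest paths $(v_0,\ldots,v_l)$ which have both ends in
$B_r(u)$ and leave this ball, take one minimizing $\sum_i d(u,v_i)$. Let $v_j$ be the
last of its vertices at maximal distance from $u$. Then $0<j<l$ and
$v_{j+1}\in\pi_u(v_j)$. Since $d(v_{j-1},v_{j+1})=2$, condition (P2) gives
$v_{j-1}\notin\pi_u(v_j)$, so $d(u,v_{j-1})=d(u,v_j)>r$. By (P1), there is
$t\in\pi_u(\{v_{j-1},v_j\})$, and $t\in B_1(v_{j+1})$ by (P2). Replacing $v_j$ by $t$
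gives a shortest path with the same ends and a smaller sum. It still contains
$v_{j-1}\notin B_r(u)$, a contradiction.
\end{proof}

\section{Dominated vertices}
\label{domination}

In this section we prove Theorem B.

\begin{theorem}[Strict domination]
\label{dominated}
If a finite weakly systolic complex $\X$ is not a simplex, then
$B_1(v_0)\subsetneq B_1(y)$ for some vertices $v_0,y$.
\end{theorem}

\begin{proof}
Consider triples $(R,\sigma,k)$, where $R$ is a nonempty set of vertices, $\sigma$ is
a simplex, and $k\ge 2$ is an integer. Call such a triple {\it admissible} if
\begin{itemize}
\item[(a)] $d(v,a)=k$ for all $v\in R$ and $a\in\sigma$;
\item[(b)] whenever $v\in R$ and $x$ is a neighbor of $v$ at distance $k-1$ from
every vertex of $\sigma$, we have $B_1(v)\setminus R\subseteq B_1(x)$.
\end{itemize}
Admissible triples exist. Indeed, let $k\ge 2$ be the diameter of $\X$ and let $u$ be
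a vertex with $S_k(u)\ne\emptyset$. For $v\in S_k(u)$ we have
$B_1(v)\setminus S_k(u)=\pi_u(v)$, so $(S_k(u),\{u\},k)$ is admissible by (P2).

Choose an admissible triple $(R,\sigma,k)$ with $|R|+k$ minimal, and pick $v_0\in R$.
As $\sigma\subseteq S_k(v_0)$, by (P1) there is a vertex $y$ adjacent to all vertices
of $\sigma$ with $d(v_0,y)=k-1$.

\medskip\noindent
{\bf Claim:} {\it $R\subseteq S_{k-1}(y)$.}

\medskip\noindent
{\bf Proof of Claim:} By (a), the distances from $y$ to the vertices of $R$ lie
between $k-1$ and $k+1$. Let $m$ be the largest of them, and suppose that $m\ge k$.
Set
$$R'=R\cap S_m(y),\qquad
\sigma'=\begin{cases}\sigma\cup\{y\}&\text{if } m=k,\\
\sigma&\text{if } m=k+1.\end{cases}$$
Since $v_0\notin R'$, we get a contradiction by showing that $(R',\sigma',k)$ is
admissible. Condition (a) is clear. For (b), let $v\in R'$ and let $x$ be a neighbor
of $v$ at distance $k-1$ from every vertex of $\sigma'$. Then $x\in\pi_y(v)$: if
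$m=k$, because $y\in\sigma'$, and if $m=k+1$, because a path through $\sigma$ gives
$d(x,y)\le k$. Now let $w\in B_1(v)\setminus R'$. If $w\notin R$, then $w\in B_1(x)$
by (b) for $(R,\sigma,k)$. If $w\in R$, then $d(w,y)<m$, so $w\in\pi_y(v)$, and
$w\in B_1(x)$ by (P2). This proves the Claim.

\medskip
If $k\ge 3$, then $(R,\{y\},k-1)$ is admissible. Indeed, (a) is the Claim, and (b) is
inherited, since a neighbor of $v\in R$ at distance $k-2$ from $y$ is at distance
$k-1$ from every vertex of $\sigma$. By minimality, therefore, $k=2$.

The Claim now gives $R\subseteq B_1(y)$, while (b) with $v=v_0$ and $x=y$ gives
$B_1(v_0)\setminus R\subseteq B_1(y)$. Hence $B_1(v_0)\subseteq B_1(y)$. The inclusion
is strict, because $\sigma\subseteq B_1(y)\setminus B_1(v_0)$.
\end{proof}

\section{Fixed point theorem}
\label{fixedpt}

We need one more observation before proving Theorem A.

\begin{lemma}[Deleting dominated vertices]
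\label{delete}
Let $\X$ be a weakly systolic complex and let $\Y$ be a full subcomplex. Suppose that
each vertex $v$ of $\X$ satisfies $B_1(v)\subseteq B_1(\rho(v))$ for some vertex
$\rho(v)$ of $\Y$, the balls being taken in $\X$. Then $\Y$ is weakly systolic.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is the identity on $\Y$. If $v\sim w$, then
$w\in B_1(\rho(v))$, whence $\rho(v)\in B_1(w)\subseteq B_1(\rho(w))$. So $\rho$ does
not increase distances. Consequently $\Y$ is connected, its distances agree with
those of $\X$, and it inherits (P2). For (P1), let $u$ and $\sigma\subseteq S_k(u)$
lie in $\Y$, and take $x\in\pi_u(\sigma)$ in $\X$. Then $d(u,\rho(x))\le k-1$ and
$\sigma\subseteq B_1(\rho(x))$, so $\rho(x)$ is a vertex of $\Y$ in $\pi_u(\sigma)$.
\end{proof}

\begin{theorem}[The fixed point theorem]
\label{fpt}
If a finite group $G$ acts by simplicial automorphisms on a locally finite weakly
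systolic complex $\X$, then some simplex of $\X$ is $G$--invariant.
\end{theorem}

\begin{proof}
Let $O$ be the orbit of a vertex and let $r$ be its diameter. The set
$\bigcap_{a\in O}B_r(a)$ contains $O$, is finite and $G$--invariant, and is convex by
Lemma \ref{balls}. Thus $\X$ has a finite $G$--invariant weakly systolic full
subcomplex. Let $\X_0$ be one with the fewest vertices.

Let $\Y$ be spanned by those vertices of $\X_0$ whose unit balls in $\X_0$ are
maximal under inclusion. Then $\Y$ is $G$--invariant, and it is weakly systolic by
Lemma \ref{delete}. Hence $\Y=\X_0$, that is, no unit ball of $\X_0$ is properly
contained in another. By Theorem \ref{dominated}, $\X_0$ is a simplex.
\end{proof}

\section{Remarks on dismantlability}
\label{final}

A finite graph is {\it dismantlable} if it can be reduced to one vertex by
successively deleting a vertex whose unit ball is contained in that of another
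vertex. Theorem \ref{dominated} and Lemma \ref{delete} give at once:

\begin{corollary}
The $1$--skeleton of a finite weakly systolic complex is dismantlable.
\end{corollary}

Chepoi and Osajda prove more precisely that every LexBFS ordering is a dismantling
ordering \cite[Theorem B]{CO}. Although Theorem A no longer depends on this, we note
that it too follows quickly from (P1), (P2), and Lemma \ref{balls}. The argument
below is a condensed form of theirs, with one projection of a simplex in place of
the extended $5$--wheels.

LexBFS \cite{RTL} starts at a vertex $u$ and always visits next a vertex whose set of
visited neighbors is lexicographically largest. Write $v<w$ if $v$ is visited before
$w$, and let $f(w)$ be the first neighbor of $w\ne u$. As in any breadth-first
search, $d(u,\cdot)$ and $f$ are nondecreasing and $f(w)\in\pi_u(w)$. Comparing $a$
with $b$ at the moment when $a$ is chosen gives the usual rule:

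\medskip\noindent
(L) {\it if $p<a<b$, $p\sim b$, and $p\nsim a$, then some $q<p$ satisfies $q\sim a$
and $q\nsim b$.}

\begin{proposition}[LexBFS orderings]
In a locally finite weakly systolic complex, $v<w$ and $v\sim w$ imply
$v\in B_1(f(w))$.
\end{proposition}

\begin{proof}
Take a counterexample with $w$ as early as possible, and put $y=f(w)$, so that
$d(v,y)=2$. By (P2), $v\notin\pi_u(w)$. Hence $v$ and $w$ lie in the same sphere
$S_n(u)$, and $n\ge 2$ since otherwise $y=u\sim v$. Put $x=f(v)$. Then $x<y$, and so
$d(x,w)=2$. Moreover $x\nsim y$, as otherwise $v,y\in\pi_x(w)$, contrary to (P2).
Pick $s\in\pi_u(\{v,w\})$. We have $x<y<s<w$, and $s\sim x,y$ by (P2). By the choice
of $w$, the vertex $f(s)\in S_{n-2}(u)$ is adjacent to $x$ and $y$.

Let $z$ be the first vertex of $B_1(x)\cap B_1(y)$, and let $p$ be the first vertex
of $B_1(x)\setminus B_1(y)$. Then $z<x$, $p\le x$, and one of $z,p$ is $f(x)$. By the
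choice of $w$ again, $\tau=\{x,z,p\}$ is a simplex. Each vertex of $\tau$ is within
distance $2$ of $v$ (via $x$) and of $y$ (via $z$), and hence of $w$, by Lemma
\ref{balls}. These vertices precede $f(w)$, so $\tau\subseteq S_2(w)$.

Take $t\in\pi_w(\tau)$. Then $t\ne y$ since $t\sim x$, and therefore $y<t$. Also
$t\sim y$, since both lie in $\pi_w(z)$. Applying (L) to $p<y<t$, we get $q<p$ with
$q\sim y$ and $q\nsim t$. Here $q\nsim x$, as otherwise $q,t\in\pi_x(y)$, contrary to
(P2). Applying (L) to $q<x<y$, we get a vertex of $B_1(x)\setminus B_1(y)$ which
precedes $q$. This contradicts the choice of $p$.
\end{proof}

\end{document}
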